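\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{qst}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{disc}[theorem]{Discussion}

\newcommand{\tlf}{\trianglelefteq}
\newcommand{\trg}{T_{\mathbf{rg}}}
\newcommand{\tw}{T_{\mathbf{tw}}}
\newcommand{\ba}{\mathfrak{B}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sg}{\{\pm1\}}
\newcommand{\bg}{{\bar\gamma}}
\newcommand{\rstr}{\upharpoonright}
\newcommand{\ulim}[1]{\lim\nolimits_{#1}}

\title{The interpretability order need not refine Keisler's order}
\author{Claude}
\date{Autonomous unpublished manuscript}

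\begin{document}

\begin{abstract}
We define a simple rank one theory which, in ZFC, is equivalent to the random graph in the interpretability order $\tlf^*_1$. We then show that, consistently with GCH, it lies strictly above the random graph in Keisler's order. It follows that ZFC does not prove that $\tlf^*_{\aleph_1}$ coincides with Keisler's order, or even that it is contained in it. Ulrich's conjecture that the two usual definitions of the interpretability order agree fails in the same model. The paper ends with open questions.
\end{abstract}

\maketitle

There are two standard ways to say that the models of one theory are easier to saturate than those of another. Keisler's order $\tlf$ \cite{keisler} makes the comparison in regular ultrapowers. Shelah's interpretability order $\tlf^*_\kappa$ \cite{Sh500}, \cite{DzSh} makes it in the $\kappa$-saturated models of a theory interpreting both, and asks that $\lambda$-saturation transfer for all large enough regular $\lambda$. Regular ultrapowers are $\aleph_1$-saturated, so $\tlf^*_{\aleph_1}$ is the natural candidate for a description of Keisler's order which does not mention ultrafilters.

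Malliaris and Shelah \cite{MS1124} showed that on stable theories $\tlf^*_{\aleph_1}$ agrees with $\tlf$, while $\tlf^*_1$ is strictly finer. Ulrich \cite{ulrich} works with a version of $\tlf^*_\kappa$ in which saturation must transfer at every successor cardinal. For $\kappa\le\aleph_1$ that version is contained in $\tlf$. The introduction to \cite{ulrich} records that nothing known separates it from $\tlf$ when $\kappa=\aleph_1$, points out that the containment is no longer automatic if small cardinals are ignored, and conjectures that the two definitions nevertheless give the same order. We prove the following.

\begin{mainthm}
There is a complete countable supersimple theory $\tw$ of SU-rank one such that:
\begin{enumerate}
\item in ZFC, $\tw$ and the theory $\trg$ of the random graph are $\tlf^*_1$-equivalent, hence $\tlf^*_\kappa$-equivalent for every $\kappa$;
\item it is consistent with ZFC + GCH that $\tw\not\tlf\trg$.
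\end{enumerate}
\end{mainthm}

No large cardinals are used. In the model for (2), Keisler's comparison of $\tw$ with $\trg$ fails for ultrafilters on $\aleph_1$ and holds for ultrafilters on every other infinite cardinal.

The essential types of $\tw$ ask for \emph{twins}: two small nonstandard integers which receive the same color under each of a given family of colorings. If the random graph is saturated enough, there are so many small integers that twins exist by counting. At $\aleph_1$ the count just fails, and most of our work is to saturate the random graph without creating twins.

Several ingredients come from earlier work. Random bipartite graphs constrained by trees of unary predicates were used by Malliaris and Shelah in \cite{MS1167}, and the passage from an ultrafilter on a Boolean algebra to a regular ultrafilter is their separation of variables \cite{MS999}. Twins, and the counting argument which produces them, are familiar from the study of Hausdorff ultrafilters, see \cite{DNF}. The forcing in \S\ref{s:random} is modeled on one of Hajnal and Juh\'asz \cite{HJ}, and the induction in Claim \ref{c:ext} is in the spirit of Kunen's method of independent families \cite{kunen}.

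\section{Preliminaries}

All theories are complete and countable.

\begin{defn}[\cite{keisler}]
A regular ultrafilter $\mathcal D$ on $\lambda$ \emph{saturates} $T$ if $M^\lambda/\mathcal D$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$. We write $T_0\tlf_\lambda T_1$ if every regular ultrafilter on $\lambda$ which saturates $T_1$ saturates $T_0$, and $T_0\tlf T_1$ if this holds for every infinite $\lambda$.
\end{defn}

\begin{defn}[see \cite{MS1124}, \S1]\label{d:star}
Let $\kappa$ be $1$ or an infinite cardinal; every model counts as $1$-saturated. We write $T_0\tlf^*_{\lambda,\kappa}T_1$ if there is a countable $T_*$ interpreting $T_0$ and $T_1$ such that, in every $\kappa$-saturated model of $T_*$, if the interpreted model of $T_1$ is $\lambda$-saturated then so is the interpreted model of $T_0$. We write $T_0\tlf^*_\kappa T_1$ if this holds for all large enough regular $\lambda$.
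\end{defn}

Increasing $\kappa$, or allowing a larger $T_*$, only makes these relations easier to satisfy. By taking ultrapowers of a model of $T_*$ one obtains the following, due to Shelah.

\begin{fact}[see \cite{MS1124}, \S2]\label{f:transfer}
If $T_0\tlf^*_{\lambda^+,\aleph_1}T_1$ then $T_0\tlf_\lambda T_1$.
\end{fact}

\begin{fact}[\cite{MS1124}]\label{f:min}
If $T$ is unstable then $\trg\tlf^*_1T$.
\end{fact}

A filter $\mathcal D_0$ on $\lambda$ is \emph{$\lambda^+$-good} if for every inclusion-reversing $f:[\lambda]^{<\aleph_0}\to\mathcal D_0$ there are $Z_\alpha\in\mathcal D_0$, $\alpha<\lambda$, with $\bigcap_{\alpha\in u}Z_\alpha\subseteq f(u)$ for all nonempty finite $u$. The next fact combines the existence theorem for excellent filters with the fact that excellent filters are good.

\begin{fact}[\cite{MS999}]\label{f:quot}
Let $\ba$ be a complete Boolean algebra of size at most $2^\lambda$ with the $\lambda^+$-c.c. There is a surjective homomorphism $\mathbf j:\mathcal P(\lambda)\to\ba$ such that $\mathbf j^{-1}(1)$ is a regular $\lambda^+$-good filter.
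\end{fact}

Finally, we need one inequality. Give $\sg^I$ the product measure, let $y_i$ be its coordinates, and let $y_S=\prod_{i\in S}y_i$ for finite $S\subseteq I$. The \emph{noise operator} $\mathsf N$ is defined by $\mathsf Ny_S=3^{-|S|}y_S$. It averages over independently resampling each coordinate with probability $2/3$, so it preserves nonnegativity.

\begin{fact}[Bonami \cite{bonami}; see \cite{OD}, Chapter 9]\label{f:bonami}
$\EE[f\cdot\mathsf Nf]\le\|f\|_{4/3}^2$ for $f\in L^2$. In particular, if $0\le f\le1$ then $\EE[f\cdot\mathsf Nf]\le(\EE f)^{3/2}$.
\end{fact}

\section{A theory of twins}

Partition $\omega$ into consecutive intervals $I_n$ with $|I_n|=n+2$. A \emph{pair of level $n$} is a two-element subset of $I_n$. A \emph{coloring of length $m\le\omega$} is a function from $\bigcup_{n<m}I_n$ to $\sg$. A pair $e$ and a coloring $s$ are \emph{compatible} if $e\subseteq\operatorname{dom}(s)$ and $s$ is constant on $e$.

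\begin{defn}\label{d:tw}
Fix a countable bipartite graph $(P,Q,R)$, with each vertex of $P$ labeled by a pair and each vertex of $Q$ labeled by a coloring of finite length, such that:
\begin{enumerate}
\item[(a)] adjacent vertices have compatible labels;
\item[(b)] if $\ell$ is a possible label for one side, $X,Y$ are disjoint finite sets of vertices on the other side, and the labels of the members of $X$ are compatible with $\ell$, then infinitely many vertices labeled $\ell$ are adjacent to all of $X$ and none of $Y$.
\end{enumerate}
Let $P_e$ be the set of vertices labeled $e$, and for finite $s$ let $Q_s$ be the set of vertices whose label extends $s$. Let $M$ be the structure with relations $P,Q,R,P_e,Q_s$, and let $\tw=\operatorname{Th}(M)$.
\end{defn}

In any model of $\tw$, each vertex has a \emph{limit label}, which carries the same information as its unary predicates. For a vertex of $P$ this is the pair $e$ for which $P_e$ holds, or $\infty$ if there is none. For a vertex of $Q$ it is the union of the $s$ for which $Q_s$ holds. Declare $\infty$ compatible with exactly the colorings of length $\omega$. Having a given finite label is a quantifier-free condition, and a finite coloring is compatible with only finitely many pairs. So by \ref{d:tw}(a), adjacent vertices always have compatible limit labels.

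\begin{claim}\label{c:types}
Let $N\models\tw$, let $\ell$ be a possible limit label for one side, and let $X,Y$ be disjoint subsets of the other side of $N$. Suppose the limit labels of the members of $X$ are compatible with $\ell$. Then in some elementary extension there is a new vertex with limit label $\ell$ adjacent to all of $X$ and none of $Y$.
\end{claim}

\begin{proof}
By compactness assume $X,Y$ are finite. If $\ell$ is a pair or a finite coloring, use \ref{d:tw}(b). If $\ell=\infty$, the members of $X$ have infinite limit labels. Every interval $I_n$ of size greater than $2^{|X|}$ then contains a pair compatible with all of them, and we use \ref{d:tw}(b) for such pairs with $n\to\infty$.

Let $\ell$ be an infinite coloring and $s$ its initial segment of length $m$. No member of $X$ has as its label a pair of level less than $m$ which is incompatible with $s$. In $M$, any finite set of vertices with this first-order property is compatible with a finite extension of $s$: make the extension long enough, and constant on each new interval. So by \ref{d:tw}(b) and elementary equivalence, infinitely many vertices of $Q_s$ have the required edges.
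\end{proof}

\begin{concl}\label{c:simple}
$\tw$ eliminates quantifiers, is unstable, and is supersimple of SU-rank one.
\end{concl}

\begin{proof}
By Claim \ref{c:types}, isomorphisms between finite substructures of $\aleph_0$-saturated models have the back-and-forth property, and $R$ has the independence property. Suppose $c\notin\bar a$, where $\bar a$ has no repetitions. Let $p(x,\bar a)=\operatorname{tp}(c/\bar a)$ and let $\langle\bar a_n:n<\omega\rangle$ be indiscernible with $\bar a_0=\bar a$. An element occurring in two of these tuples occupies the same position in both. So $\bigcup_np(x,\bar a_n)$ is consistent by Claim \ref{c:types}. Thus no nonalgebraic $1$-type divides over $\emptyset$.
\end{proof}

\section{Analysis of large $\lambda$}

Assume the universe of $M$ is contained in $V_\omega$. Let $T_*$ be the theory of $(V_\omega,\in)$ expanded by $P,Q,R$ and the labeling function. It interprets $\tw$. It also interprets $\trg$, via Ackermann's graph ``$x\in y$ or $y\in x$.''

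\begin{conv}
In this section $\lambda>2^{2^{\aleph_0}}$, and $N$ is a model of $T_*$ whose random graph is $\lambda$-saturated. Membership, integers and labels are those of $N$. Cardinalities are computed externally.
\end{conv}

Consequences of the following kind are well known for ultrapowers, see \cite{Sh:c}, Chapter VI.

\begin{claim}\label{c:sep}
\begin{enumerate}
\item If $X,Y\subseteq N$ are disjoint and of size less than $\lambda$, some $z\in N$ contains every member of $X$ and no member of $Y$.
\item Any set of fewer than $\lambda$ nonstandard integers has a nonstandard strict lower bound.
\item If $n$ is nonstandard, $I_n$ has at least $\lambda$ elements.
\end{enumerate}
\end{claim}

\begin{proof}
(1) Choose $c$ different from every member of $X$, adjacent to $\{x\}$ for $x\in X$, and not adjacent to $\{y\}$ for $y\in Y$. Let $z=\{x:\{x\}\in c\}$.

(2) Let $z$ contain all the standard integers and none of the given ones. The least integer not in $z$ is nonstandard; subtract one from it.

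(3) By (2), there are at least $\lambda$ nonstandard integers $\le n$.
\end{proof}

\begin{claim}\label{c:large}
The model of $\tw$ interpreted in $N$ is $\lambda$-saturated.
\end{claim}

\begin{proof}
Let $p(x)$ be a nonalgebraic complete $1$-type over a set $A$ of size less than $\lambda$. By quantifier elimination, $p$ is given by a limit label $\ell$ and a partition of the vertices of $A$ on the other side into neighbors $X$ and non-neighbors $Y$.

It suffices to find a label $\ell'\in N$ which gives rise to the limit label $\ell$ and which, in $N$, is compatible with the label of every member of $X$. Indeed, by \ref{c:sep}(1) choose $z$ separating $X$ from $Y$, and $z'$ containing $A$. Shrink $z$ to those of its members which are vertices of the other side with labels compatible with $\ell'$. Applying \ref{d:tw}(b) in $N$, we get a vertex outside $z'$, labeled $\ell'$, which is adjacent to all of $z$ and none of $z'\setminus z$. It realizes $p$.

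For each $r:\omega\to\sg$, fix $z_r\in N$ which contains a standard integer $i$ if and only if $r(i)=1$.

\emph{Case 1: $\ell$ is a pair or a finite coloring.} Let $\ell'=\ell$.

\emph{Case 2: $\ell$ is an infinite coloring $r$.} By \ref{c:sep}(2), choose a nonstandard $n$ below the levels of all nonstandard labels of members of $X$. By \ref{c:sep}(1), choose $m>n$ above the levels of all labels of members of $X$. Let $\ell'$ have length $m$, take the value $1$ exactly on $z_r$ within the first $n$ intervals, and be constant afterwards.

\emph{Case 3: $\ell=\infty$.} Each $v\in X$ has an infinite limit label $r_v$. Let $k_v$ be the least integer at which the label of $v$ is undefined or disagrees with the coloring given by $z_{r_v}$. Then $k_v$ is nonstandard. By \ref{c:sep}(2) there is a nonstandard $n$ such that $I_n$ lies below every $k_v$. There are only $2^{\aleph_0}$ sets $z_r$, and $I_n$ has more than $2^{2^{\aleph_0}}$ elements. So two distinct $i,j\in I_n$ belong to exactly the same sets $z_r$. Let $\ell'=\{i,j\}$.
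\end{proof}

\begin{theorem}\label{t:zfc}
$\tw$ and $\trg$ are $\tlf^*_1$-equivalent. Moreover $\tw\tlf_\lambda\trg$ for every $\lambda\ge2^{2^{\aleph_0}}$.
\end{theorem}

\begin{proof}
Combine Claim \ref{c:large} with Conclusion \ref{c:simple} and Facts \ref{f:transfer}, \ref{f:min}.
\end{proof}

\section{Interlude on random colorings}\label{s:random}

We now prepare $\aleph_1$ colorings which will have no twins in our ultrapower. The ultrapower will have $\aleph_2$ small integers, and we shall decide in advance how these are to be colored.

Let $\HH$ be the $\mathbb F_2$-vector space of finite subsets of $\omega_2$ under symmetric difference, and let $\GG\subseteq\HH$ consist of the finite subsets of $\omega$. We regard $x\in\sg^{\omega_2}$ as the character $x(h)=\prod_{e\in h}x(e)$ of $\HH$. Thus $x$ is constant on a pair $e$ if and only if $x(e)=1$.

\begin{conv}
$\bg$ always denotes a strictly increasing finite tuple of countable ordinals. A statement holds \emph{for late $\bg$} if there is $\delta<\omega_1$ such that it holds for every $\bg$ of the relevant length whose entries are all at least $\delta$. Countably many such statements hold simultaneously for late $\bg$.
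\end{conv}

\begin{defn}
A sequence $\langle x_\gamma:\gamma<\omega_1\rangle$ in $\sg^{\omega_2}$ is \emph{eventually random} if for every $p\ge1$, every countable $W\subseteq\omega_2$ and every null $Z\subseteq(\sg^W)^p$, we have $(x_{\gamma_1}\rstr W,\dots,x_{\gamma_p}\rstr W)\notin Z$ for late $\bg$.
\end{defn}

\begin{claim}\label{c:force}
It is consistent with GCH that there is an eventually random sequence.
\end{claim}

\begin{proof}
Start with GCH. A condition consists of $\delta<\omega_1$, a countable $W\subseteq\omega_2$, functions $x_\gamma\in\sg^W$ for $\gamma<\delta$, and a countable set of pairs $(Z,\beta)$. Here $\beta\le\delta$, and $Z$ is a Borel null subset of $(\sg^{W'})^p$ for some $W'\subseteq W$ and $p\ge1$. For each such pair we require that whenever $q\le p$ and $\beta\le\gamma_1<\dots<\gamma_q<\delta$, the section of $Z$ at $(x_{\gamma_1}\rstr W',\dots,x_{\gamma_q}\rstr W')$ is null. For $q=p$ this means that the tuple is not in $Z$. Conditions are ordered by extension.

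We may enlarge $W$, assigning the new values arbitrarily, and we may add any pair of the form $(Z,\delta)$. We may also increase $\delta$ by one, since by Fubini's theorem each of the countably many requirements on $x_\delta$ holds almost surely.

The forcing is countably closed, so it adds no countable sets of ordinals and no Borel codes. Two conditions with the same $\delta$ which agree on their common coordinates are compatible. So by CH and the $\Delta$-system lemma the forcing is $\aleph_2$-c.c. It has size $\aleph_2$, and therefore preserves cardinals and GCH. By density, the generic sequence is eventually random.
\end{proof}

Given an eventually random sequence, the $h\in\HH$ such that $x_\gamma(h)=1$ for late $\gamma$ form a subspace. This subspace is finite, because the characters trivial on an infinite independent set form a null set. Deleting finitely many coordinates and renumbering the others, we may assume it is zero.

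\begin{conv}\label{conv}
Until the end of the proof of Claim \ref{c:notsat}, assume $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_2$, and fix an eventually random sequence such that
\begin{equation}\label{e:nondeg}
\text{if $h\in\HH$ and $x_\gamma(h)=1$ for late $\gamma$, then $h=0$.}
\end{equation}
For $h=(h_1,\dots,h_p)\in\HH^p$ write $x_\bg(h)=\prod_ix_{\gamma_i}(h_i)$.
\end{conv}

\section{An ultrafilter on a measure algebra}

A \emph{measure algebra} will mean the measure algebra of $\sg^I$, where $I$ is empty or infinite. Inclusions of measure algebras come from inclusions of index sets. Random variables are taken modulo null sets, so each depends on countably many coordinates, and $[\,\cdots]$ denotes an event. For an ultrafilter $U$ on $\ba$ and a bounded real random variable $f$, let $\ulim Uf$ be the unique real $r$ such that $[|f-r|<\varepsilon]\in U$ for all $\varepsilon>0$. Let $\GG_U$ be the vector space of $\GG$-valued random variables modulo $U$.

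\begin{disc}
The small pairs of our ultrapower will be elements of $\GG_U$. We want each element of $\GG_U$ to be colored, from some point on, like its own member of $\HH$. Types of the random graph will be realized by random sets with $\aleph_1$ bits prescribed. The danger is that prescribing these bits might determine the colors of some new element. To rule this out we must control the colors of spread-out distributions as well as those of points. This is the role of clause (b) in Definition \ref{d:faithful}.
\end{disc}

\subsection{Faithful pairs}

A \emph{kernel} of arity $p\ge1$ on $\ba$ is a family $\nu=\langle\nu(g):g\in\GG^p\rangle$ of real random variables such that $\sum_g|\nu(g)|$ is bounded. We use the random variables
\[ \|\nu\|=\Big(\sum_g\nu(g)^2\Big)^{1/2},\qquad\hat\nu(\bg)=\sum_g\nu(g)x_\bg(g). \]
If $t$ is a $\GG^p$-valued random variable, $\nu(t)$ is evaluated pointwise. Call $\nu$ \emph{normalized} if it is nonnegative and $\sum_g\nu(g)\le1$. Every kernel is a linear combination of two normalized ones.

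\begin{defn}\label{d:faithful}
A \emph{faithful pair} on $\ba$ consists of an ultrafilter $U$ and an injective linear map $\pi:\GG_U\to\HH$ such that:
\begin{enumerate}
\item[(a)] for each $t\in\GG_U$, we have $\ulim Ux_\gamma(t)=x_\gamma(\pi t)$ for late $\gamma$;
\item[(b)] for each kernel $\nu$ with $\ulim U\|\nu\|=0$, we have $\ulim U\hat\nu(\bg)=0$ for late $\bg$.
\end{enumerate}
A pair $(U',\pi')$ on $\ba'\supseteq\ba$ \emph{extends} it if $U\subseteq U'$, so that $\GG_U\subseteq\GG_{U'}$, and $\pi\subseteq\pi'$.
\end{defn}

The two-element algebra carries a faithful pair, with $\pi$ the inclusion of $\GG$ in $\HH$.

\begin{claim}\label{c:heavy}
Let $U$ be an ultrafilter on an atomless $\ba$, and $\nu$ a normalized kernel of arity $p$. There are pointwise distinct $\GG^p$-valued random variables $\tau_1,\tau_2,\dots$ and a positive integer random variable $K$ such that:
\begin{enumerate}
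\item pointwise, $\nu(g)\le1/k$ whenever $g\notin\{\tau_1,\dots,\tau_k\}$;
\item $\ulim U1/K=0$;
\item $\ulim U\sum_{r<k\le K}\nu(\tau_k)\to0$ as $r\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\tau_k$ be a point of greatest mass outside $\{\tau_1,\dots,\tau_{k-1}\}$, breaking ties by a fixed enumeration. This gives (1). Let $w=\sum_k\ulim U\nu(\tau_k)$. Choose $1=E_1\ge E_2\ge\cdots$ in $U$, with measures tending to $0$, so that $\sum_{k\le r}\nu(\tau_k)\le w+1/r$ on $E_r$. Let $K$ be the largest $r$ such that $E_r$ occurs. Then (2) holds, and $\ulim U\sum_{k\le K}\nu(\tau_k)\le w$, which gives (3).
\end{proof}

\begin{claim}\label{c:expand}
If $(U,\pi)$ is faithful and $\nu$ is a kernel of arity $p$, then for late $\bg$,
\[ \ulim U\hat\nu(\bg)=\sum_{v\in(\GG_U)^p}\big(\ulim U\nu(v)\big)\,x_\bg(\pi v). \]
\end{claim}

\begin{proof}
On the two-element algebra this is immediate from \ref{d:faithful}(a). Otherwise assume $\nu$ is normalized and apply Claim \ref{c:heavy}. The part of $\nu$ outside $\{\tau_1,\dots,\tau_K\}$ has norm at most $K^{-1/2}$, so by \ref{d:faithful}(b) it contributes nothing for late $\bg$. By \ref{c:heavy}(3) and \ref{d:faithful}(a), the remaining part contributes $\sum_k(\ulim U\nu(\tau_k))x_\bg(\pi\tau_k)$ for late $\bg$. If $v$ differs modulo $U$ from every $\tau_k$, then $\ulim U\nu(v)=0$ by \ref{c:heavy}(1).
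\end{proof}

\subsection{Extending faithful pairs}

The next definition covers both successor stages and limits of countable cofinality.

\begin{defn}\label{d:system}
Let $\ba'$ be an atomless measure algebra of size $\aleph_1$. Suppose we are given measure algebras $\mathfrak A_0\subseteq\mathfrak A_1\subseteq\dots\subseteq\ba'$ carrying an increasing sequence of faithful pairs $(U_n,\pi_n)$, possibly constant. Let $V=\bigcup_n\GG_{U_n}$ and $\pi=\bigcup_n\pi_n$. Fix a representative of each $v\in V$ on the first possible $\mathfrak A_n$.

Suppose also that $\Lambda$ is an infinite set, and that for each finite $u\subseteq\Lambda$ we are given a bounded random variable $D_u\ge0$ on $\ba'$ such that
\[ m_u(f)=\ulim{U_{|u|}}\EE[D_uf\mid\mathfrak A_{|u|}] \]
satisfies $m_u(1)=1$. So $m_u$ is a finitely additive probability on $\ba'$ extending $U_{|u|}$. For a $\GG$-valued random variable $t$ on $\ba'$, say that $v\in V$ is \emph{visible} for $t$ if $m_u[t=v]>0$ for some $u$ with $v\in\GG_{U_{|u|}}$.

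These data form a \emph{system} if:
\begin{enumerate}
\item[(S1)] for each kernel $\nu$ on $\ba'$ there are a countable $C\subseteq\Lambda$ and $\delta<\omega_1$ such that $m_u(\hat\nu(\bg))=m_{u\cap C}(\hat\nu(\bg))$ for all $u$ and all $\bg$ with entries at least $\delta$;
\item[(S2)] for each $t$, only countably many $v$ are visible.
\end{enumerate}
\end{defn}

Both conditions are automatic if $\Lambda$ is countable, and (S1) remains true if $C$ is enlarged. Fix a system. Applying Claim \ref{c:expand} to the kernel $\EE[D_u\nu\mid\mathfrak A_{|u|}]$, we get that for each fixed $u$ and $\nu$, for late $\bg$,
\begin{equation}\label{e:mu}
m_u(\hat\nu(\bg))=\sum_{v\in(\GG_{U_{|u|}})^p}m_u(\nu(v))\,x_\bg(\pi v).
\end{equation}

Call $E\in\ba'$ \emph{positive} if every finite subset of $\Lambda$ is contained in some $u$ with $m_u(E)>0$. The nonpositive events form a proper ideal, which contains the complement of every member of every $U_n$. A filter is positive if all its members are. Given a filter $\Gamma$, say that:
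\begin{itemize}
\item a kernel $\nu$ is \emph{$\Gamma$-diffuse} if $[\|\nu\|<\varepsilon]\in\Gamma$ for all $\varepsilon>0$;
\item a set of $\GG$-valued random variables is \emph{$\Gamma$-free} if $[t\ne v]\in\Gamma$ whenever $t$ is the sum of a nonempty finite subset and $v$ is visible for $t$.
\end{itemize}
If $\nu$ has arity $p$ and $\bg$ has length $q\le p$, define the partial transform
\[ \nu_\bg(h)=\sum_{g\in\GG^q}\nu(g,h)x_\bg(g)\qquad(h\in\GG^{p-q}). \]
This is a kernel if $q<p$. If $q=p$ it is the scalar $\hat\nu(\bg)$, and $\|\nu_\bg\|=|\hat\nu(\bg)|$.

\begin{claim}\label{c:indep}
Let $\Gamma$ be a countably generated positive filter, $E\in\Gamma$, $L$ a finite $\Gamma$-free set, and $\mathcal K$ a finite set of $\Gamma$-diffuse kernels. There is $\delta<\omega_1$ such that for every finite $F\subseteq\omega_1\setminus\delta$, all signs $\sigma_{t,\gamma}$ and all $\varepsilon>0$, the event
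\[ E\ \wedge\bigwedge_{t\in L,\ \gamma\in F}[x_\gamma(t)=\sigma_{t,\gamma}]\ \wedge\bigwedge_{\nu\in\mathcal K,\ \bg'}[\|\nu_{\bg'}\|<\varepsilon] \]
is positive. Here $\bg'$ ranges over the nonempty increasing tuples from $F$ of length at most the arity of $\nu$.
\end{claim}

\begin{proof}
It is enough to find $\delta$ for a fixed $p=|F|\ge1$, a fixed pattern of signs $\sigma_{t,i}$ $(t\in L$, $1\le i\le p)$ and a fixed rational $\varepsilon$, since there are countably many such choices. Let $\bg$ enumerate $F$.

\medskip\noindent\emph{Step 1: A test function.} Let
\[ \Phi(\bg)=\prod_{t\in L}\prod_{i=1}^p\frac{1+\sigma_{t,i}x_{\gamma_i}(t)}2-\varepsilon^{-2}\sum_{\nu,\bg'}\|\nu_{\bg'}\|^2. \]
It suffices to show that $E\wedge[\Phi(\bg)>0]$ is positive for late $\bg$. We can write
\[ \Phi(\bg)=c+\sum_ac_a\hat\mu_a(\bg),\qquad c=2^{-p|L|}, \]
with finitely many constants $c_a$ and kernels $\mu_a$ of arity $p$ which do not depend on $\bg$. These kernels are of two kinds. Expanding the product gives point masses at tuples $(t_1,\dots,t_p)$, where each $t_i$ is the sum of a subset of $L$ and at least one of these subsets is nonempty. Next, $\|\nu_{\bg'}\|^2=\hat\mu(\bg')$, where
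\[ \mu(g)=\sum_{g',h}\nu(g',h)\nu(g'+g,h). \]
This is a kernel, and $|\mu(g)|\le\|\nu\|^2$ by Cauchy--Schwarz. We give it arity $p$ by placing it on the tuples which vanish in the unused coordinates.

\medskip\noindent\emph{Step 2: Reduction to a sequence of measures.} Let $E\ge E_0\ge E_1\ge\cdots$ generate $\Gamma$. Choose one countably infinite $C$ satisfying (S1) for all the kernels $1_{E_k}\mu_a$, and for the kernels which put mass $1_{E_k}$ at $0$. Since $E_k$ is positive, there is a finite $u_k\subseteq C$ containing the first $k$ elements of $C$ with $m_{u_k}(E_k)>0$. Let
\[ \mathbf m_k(f)=m_{u_k}(1_{E_k}f)/m_{u_k}(E_k). \]
For $z=(z_1,\dots,z_p)\in(\sg^{\omega_2})^p$, viewed as a character of $\HH^p$, put
\[ H_k(z)=c+\sum_ac_a\sum_{v\in(\GG_{U_{|u_k|}})^p}\mathbf m_k(\mu_a(v))\,z(\pi v). \]
The absolute values of the coefficients have a sum bounded independently of $k$. So the $H_k$ are uniformly bounded continuous functions, all depending on one countable set $W\subseteq\omega_2$ of coordinates. By \eqref{e:mu}, for late $\bg$,
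\begin{equation}\label{e:Hk}
\mathbf m_k(\Phi(\bg))=H_k(x_{\gamma_1},\dots,x_{\gamma_p})\quad\text{for all }k.
\end{equation}

\medskip\noindent\emph{Step 3: Almost surely, $H_k>0$ infinitely often.} Fix $v\in V^p$ and $a$. The coefficient $\mathbf m_k(\mu_a(v))$, read as $0$ when $v$ does not occur in the sum, tends to $0$. For kernels of the second kind this is because $\nu$ is $\Gamma$-diffuse. For a point mass, take $i$ such that $t_i$ is a nonempty sum. The coefficient is at most $\mathbf m_k[t_i=v_i]$. This is $0$ if $v_i$ is not visible for $t_i$, and otherwise it is $0$ for large $k$ by freeness.

Since $\pi$ is injective, each Fourier coefficient of $H_k-c$ therefore tends to $0$. Hence $H_k\to c$ weakly in $L^2$. For any $k_0$, the set $Z=\{z:H_k(z)\le0\text{ for all }k\ge k_0\}$ then satisfies $\int_Zc=\lim_k\int_ZH_k\le0$, so it is null.

\medskip\noindent\emph{Step 4: Positivity.} By Step 3, eventual randomness and \eqref{e:Hk}, for late $\bg$ there are infinitely many $k$ with $m_{u_k}(1_{E_k}\Phi(\bg))>0$. Given a finite $u\subseteq\Lambda$, take such a $k$ with $u\cap C\subseteq u_k$. Then $(u\cup u_k)\cap C=u_k$. If $\bg$ is also above the bounds given by (S1), which do not depend on $u$, we get $m_{u\cup u_k}(1_{E_k}\Phi(\bg))>0$. So $m_{u\cup u_k}(E\wedge[\Phi(\bg)>0])>0$, as required.
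\end{proof}

\begin{claim}\label{c:ext}
For every system there is a faithful pair $(U',\pi')$ on $\ba'$, extending each $(U_n,\pi_n)$, such that $U'$ is positive.
\end{claim}

\begin{proof}
By CH, list all events, $\GG$-valued random variables and kernels of $\ba'$ in order type $\omega_1$. We treat them in turn, taking unions at limits. At each stage we have a countably generated filter $\Gamma$, a countable $\Gamma$-free set $L$, and a countable set $\mathcal K$ of $\Gamma$-diffuse kernels.

Each $t\in L$ has been assigned its own coordinate $e_t<\omega_2$, which occurs in no member of $\pi[V]$. There is room for this, as $|V|\le\aleph_1$. Each $t\in L$ and $\nu\in\mathcal K$ has also been assigned a threshold $\delta_t$ or $\delta_\nu$ below $\omega_1$. The \emph{promises} are the events
\[ [x_\gamma(t)=x_\gamma(e_t)]\quad(\gamma\ge\delta_t),\qquad[\|\nu_\bg\|<1/k]\quad(k\ge1,\ \text{entries of }\bg\text{ at least }\delta_\nu). \]
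Our inductive hypothesis is that $\Gamma$ and the promises generate a positive filter.

\medskip\noindent\emph{Step 1: Deciding events.} Since the nonpositive events form an ideal, we can add any given event or its complement to $\Gamma$ and keep the hypothesis. We can do this for countably many events in succession. Freeness and diffuseness persist as $\Gamma$ grows.

\medskip\noindent\emph{Step 2: Making new promises.} Suppose the new object is a $\Gamma$-diffuse kernel, or a variable $t$ such that $L\cup\{t\}$ is $\Gamma$-free. We show that it can be added with a suitable threshold.

For $\beta<\omega_1$, let $\Gamma^\beta$ be generated by $\Gamma$ and the old promises whose indices $\gamma$ or $\bg$ lie below $\beta$. This filter is positive and countably generated. Consider the members of $L$ and $\mathcal K$, the new object, and the kernels $\nu_\bg$ for $\nu\in\mathcal K$ and $\bg$ from $[\delta_\nu,\beta)$. This collection is countable, and its kernels are $\Gamma^\beta$-diffuse. So a single $\varphi(\beta)<\omega_1$ satisfies Claim \ref{c:indep} for every finite part of the collection and every $E\in\Gamma^\beta$.

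Give the new object a threshold $\delta$ which is a limit ordinal, is closed under $\varphi$, and exceeds the old thresholds. Consider the meet of a member of $\Gamma$ and finitely many promises, old and new. The indices below $\delta$ which they mention lie below some $\beta<\delta$. Promises mentioning only such indices belong to $\Gamma^\beta$. For the others, use the identity $\nu_{\bg^\frown\bg'}=(\nu_\bg)_{\bg'}$, with $\bg$ below $\beta$ and $\bg'$ from $\omega_1\setminus\delta$. We see that the meet contains an event as in Claim \ref{c:indep}, with $F\subseteq\omega_1\setminus\varphi(\beta)$. So it is positive.

\medskip\noindent\emph{Step 3: The induction.} When we reach an event, we decide it. When we reach a kernel $\nu$, we decide all the events $[\|\nu\|<1/k]$, and add $\nu$ to $\mathcal K$ if it is then $\Gamma$-diffuse. When we reach a variable $t$, we decide all the events $[t'=v]$, where $t'$ is $t$ plus the sum of a finite subset of $L$ and $v$ is visible for $t'$. There are countably many by (S2). If all are decided negatively, then $L\cup\{t\}$ is $\Gamma$-free, and we add $t$ to $L$.

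\medskip\noindent\emph{Step 4: Verification.} The union $U'$ of the filters $\Gamma$ is a positive ultrafilter. It contains every promise and every $U_n$. If $v$ is not visible for $t'$, then $[t'=v]$ is not positive. So by Step 3, the union of the sets $L$ is a basis of $\GG_{U'}$ over $V$. Extend $\pi$ linearly by $\pi'(t)=\{e_t\}$; this map is injective.

Clause \ref{d:faithful}(a) holds on $V$ by assumption and on the basis by the promises, hence on all sums. Every kernel with $\ulim{U'}\|\nu\|=0$ was added to $\mathcal K$, so \ref{d:faithful}(b) follows from the promises.
\end{proof}

\subsection{Solving one problem for the random graph}

\begin{defn}
A \emph{separation problem} on $\ba$ consists of signs $\epsilon_\alpha$ and events $c_{\alpha\beta}$, for $\alpha,\beta<\omega_1$, such that $c_{\alpha\alpha}=1$, $c_{\alpha\beta}=c_{\beta\alpha}$, and $c_{\alpha\beta}\wedge c_{\beta\gamma}\le c_{\alpha\gamma}$. It is a problem \emph{for $U$} if $c_{\alpha\beta}\notin U$ whenever $\alpha\ne\beta$. A \emph{solution in $U$} is a family of events $b_\alpha\in U$ such that $b_\alpha\wedge b_\beta\wedge c_{\alpha\beta}=0$ whenever $\epsilon_\alpha\ne\epsilon_\beta$.
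\end{defn}

\begin{claim}\label{c:plant}
Let $(U,\pi)$ be a faithful pair on an atomless $\ba$ of size $\aleph_1$. Let $\ba'$ be obtained from $\ba$ by adding new coordinates $y_\alpha$, $\alpha<\omega_1$. For each separation problem for $U$ there is a faithful pair on $\ba'$ which extends $(U,\pi)$ and whose ultrafilter contains a solution.
\end{claim}

\begin{proof}
\emph{Step 1: The measures.} Let $\rho_\alpha$ be the least $\beta\le\alpha$ for which $c_{\alpha\beta}$ occurs. This is a random variable on $\ba$ with countable range, and $[\rho_\alpha=\rho_\beta]=c_{\alpha\beta}$. So the events $b_\alpha=[y_{\rho_\alpha}=\epsilon_\alpha]$ will be a solution once they belong to the ultrafilter. For finite $a,u\subseteq\omega_1$ let
\[ Y_a=\prod_{\alpha\in a}\epsilon_\alpha y_{\rho_\alpha},\qquad D_u=\sum_{a\subseteq u}Y_a=2^{|u|}\prod_{\alpha\in u}1_{b_\alpha}. \]
Any finitely many of the $\rho_\alpha$ are distinct on an event in $U$. On that event the corresponding $Y_a$ are orthonormal conditionally on $\ba$.

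Use Definition \ref{d:system} with $\Lambda=\omega_1$ and with every $(\mathfrak A_n,U_n,\pi_n)$ equal to $(\ba,U,\pi)$. Then $m_u(1)=1$, and $m_u(b_\alpha)=1$ for $\alpha\in u$. Thus every positive ultrafilter contains all the $b_\alpha$, and by Claim \ref{c:ext} it is enough to show that we have a system. Since $m_u\le2^{|u|}m_\emptyset$, (S2) holds.

For (S1), let $\nu$ be a normalized kernel on $\ba'$. By the formula for $D_u$, it suffices to find a countable $C$ such that for late $\bg$,
\begin{equation}\label{e:vanish}
\ulim U\EE[Y_a\hat\nu(\bg)\mid\ba]=0\quad\text{for all finite }a\not\subseteq C.
\end{equation}
Apply Claim \ref{c:heavy} to the kernel $\bar\nu=\EE[\nu\mid\ba]$, obtaining $\tau_k$ and $K$ on $\ba$. Write $\nu=\nu_0+\nu_1$, where $\nu_0$ is the restriction of $\nu$ to $\{\tau_1,\dots,\tau_K\}$.

\medskip\noindent\emph{Step 2: The heavy points.} By Bessel's inequality, for each $k$,
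\[ \sum_a\big(\ulim U\EE[Y_a\nu(\tau_k)\mid\ba]\big)^2\le1. \]
Let $C$ be the union of the countably many $a$ which give a nonzero term for some $k$. For any $r$ and any $\bg$,
\[ \big|\EE[Y_a\hat\nu_0(\bg)\mid\ba]\big|\le\sum_{k\le r}\big|\EE[Y_a\nu(\tau_k)\mid\ba]\big|+\sum_{r<k\le K}\bar\nu(\tau_k). \]
So by \ref{c:heavy}(3), equation \eqref{e:vanish} holds for $\nu_0$ and every $\bg$.

\medskip\noindent\emph{Step 3: The rest.} Here we need one bound on $\bg$ which works for uncountably many $a$. We obtain it by applying faithfulness to a single kernel. Let $\mathsf N$ be the noise operator in the new coordinates, and define a normalized kernel on $\ba$ by
\[ \mu(g)=\sum_h\EE[\nu_1(h)\cdot\mathsf N\nu_1(h+g)\mid\ba]. \]
The form $\EE[f\cdot\mathsf Nf'\mid\ba]$ is positive semidefinite. By Cauchy--Schwarz, Fact \ref{f:bonami} and \ref{c:heavy}(1),
\[ \mu(g)\le\sum_h\EE[\nu_1(h)\cdot\mathsf N\nu_1(h)\mid\ba]\le\sum_h\EE[\nu_1(h)\mid\ba]^{3/2}\le K^{-1/2}. \]
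Hence $\ulim U\|\mu\|=0$, and by \ref{d:faithful}(b), $\ulim U\hat\mu(\bg)=0$ for late $\bg$. On the other hand,
\[ \hat\mu(\bg)=\EE[\hat\nu_1(\bg)\cdot\mathsf N\hat\nu_1(\bg)\mid\ba]=\sum_S3^{-|S|}\,\EE[y_S\hat\nu_1(\bg)\mid\ba]^2. \]
So for every $a$ we have $\EE[Y_a\hat\nu_1(\bg)\mid\ba]^2\le3^{|a|}\hat\mu(\bg)$. This gives \eqref{e:vanish} for $\nu_1$ and late $\bg$, and completes the proof.
\end{proof}

\begin{concl}\label{c:U}
On the measure algebra of $\sg^{\omega_2\times\omega_1}$ there is a faithful pair $(U,\pi)$ such that every separation problem for $U$ has a solution in $U$.
\end{concl}

\begin{proof}
Let $\ba_\xi$ be the measure algebra of $\sg^{\xi\times\omega_1}$. For $0<\xi<\omega_2$ it has size $\aleph_1$. There are $\aleph_2^{\aleph_1}=\aleph_2$ separation problems on $\ba_{\omega_2}$, and each lies in some $\ba_\xi$ with $\xi<\omega_2$. List them so that each occurs cofinally often. We build an increasing sequence of faithful pairs $(U_\xi,\pi_\xi)$ on $\ba_\xi$, starting from the two-element algebra $\ba_0$.

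At $\xi=1$ and at limits of countable cofinality, use Claim \ref{c:ext} with $\Lambda=\omega$ and all $D_u=1$. To pass from $\xi\ge1$ to $\xi+1$, use Claim \ref{c:plant}. We apply it to the $\xi$th problem if this lies in $\ba_\xi$ and is a problem for $U_\xi$, and otherwise to a problem with $c_{\alpha\beta}=0$ for all $\alpha\ne\beta$. At limits of uncountable cofinality, including $\omega_2$, every event, random variable and kernel has already appeared, so the union of the earlier pairs is faithful.
\end{proof}

\section{Separating the two orders}

Let $\ba$, $U$, $\pi$ be as in Conclusion \ref{c:U}. The algebra $\ba$ is complete, c.c.c., and of size $2^{\aleph_1}$. Let $\mathbf j:\mathcal P(\omega_1)\to\ba$ be given by Fact \ref{f:quot}, let $\mathcal D_0=\mathbf j^{-1}(1)$, and let $\mathcal D=\mathbf j^{-1}[U]$. This is a regular ultrafilter on $\omega_1$. The next claim is an instance of separation of variables \cite{MS999}; we include the short proof.

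\begin{claim}\label{c:sat}
$\mathcal D$ saturates $\trg$.
\end{claim}

\begin{proof}
Let $G\models\trg$, let $a_\alpha\in G^{\omega_1}$ $(\alpha<\omega_1)$ be distinct modulo $\mathcal D$, and let $\epsilon_\alpha$ be signs. We need a vertex of the ultrapower, different from every $a_\alpha$, which is adjacent to $a_\alpha$ exactly when $\epsilon_\alpha=1$.

Let $C_{\alpha\beta}=\{i:a_\alpha(i)=a_\beta(i)\}$. The events $\mathbf j(C_{\alpha\beta})$ and the signs form a separation problem for $U$. Take a solution $\langle b_\alpha\rangle$ and sets $X_\alpha$ with $\mathbf j(X_\alpha)=b_\alpha$. When $\epsilon_\alpha\ne\epsilon_\beta$, the complement of $X_\alpha\cap X_\beta\cap C_{\alpha\beta}$ belongs to $\mathcal D_0$. Since $\mathcal D_0$ is good and regular, we may intersect each $X_\alpha$ with a member of $\mathcal D_0$ so that all these triple intersections become empty, and each $i$ belongs to only finitely many $X_\alpha$.

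For each $i$, the requirements indexed by $\{\alpha:i\in X_\alpha\}$ are now met by some $a(i)\in G$. As each $X_\alpha\in\mathcal D$, the function $a$ is as desired.
\end{proof}

\begin{claim}\label{c:notsat}
$\mathcal D$ does not saturate $\tw$.
\end{claim}

\begin{proof}
Choose a partition of unity $\langle d_k:k<\omega\rangle$ in $\ba$ with no piece in $U$. Choose $n:\omega_1\to\omega$ with $\mathbf j(\{i:n(i)=k\})=d_k$ for all $k$. (Take disjoint preimages of the $d_k$. The remaining set has image $0$, and may be added to the first of them.)

Let $v_\gamma(i)$ be a vertex of $M$ labeled by the restriction of $x_\gamma$ to $\bigcup_{k<n(i)}I_k$. In $M^{\omega_1}/\mathcal D$ each $v_\gamma$ has an infinite limit label. So by Claim \ref{c:types},
\[ \{R(x,v_\gamma):\gamma<\omega_1\} \]
is a partial type. Suppose $a$ realizes it.

Let $t(i)\in\GG$ be the label of $a(i)$ if this is a pair of level less than $n(i)$, and let $t(i)=0$ otherwise. On each set $\{i:n(i)=k\}$, the function $t$ takes finitely many values. So there is a $\GG$-valued random variable $\tau$ on $\ba$ such that
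\[ [\tau\in A]=\mathbf j(\{i:t(i)\in A\})\quad\text{for every }A\subseteq\GG. \]
For each $\gamma$, the relation $R(a,v_\gamma)$ implies that $t(i)\ne0$ and $x_\gamma(t(i))=1$ for $\mathcal D$-almost all $i$. Thus $\tau\ne0$ in $\GG_U$, and $\ulim Ux_\gamma(\tau)=1$ for every $\gamma$. By faithfulness, $\pi\tau\ne0$ and $x_\gamma(\pi\tau)=1$ for late $\gamma$. This contradicts \eqref{e:nondeg}.
\end{proof}

\begin{theorem}\label{t:main}
If ZFC is consistent, so is ZFC + GCH together with the following:
\begin{enumerate}
\item $\tw$ and $\trg$ are $\tlf^*_\kappa$-equivalent for every $\kappa$;
\item for infinite $\lambda$, $\tw\tlf_\lambda\trg$ if and only if $\lambda\ne\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Work in the model of Claim \ref{c:force}. Theorem \ref{t:zfc} gives (1), and gives (2) for $\lambda\ge\aleph_2$. Regular ultrafilters on $\aleph_0$ saturate every countable theory. Claims \ref{c:sat} and \ref{c:notsat} show that $\tw\not\tlf_{\aleph_1}\trg$.
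\end{proof}

\begin{concl}
In this model:
\begin{enumerate}
\item no order $\tlf^*_\kappa$ is contained in Keisler's order, whatever size is allowed for $T_*$; in particular $\tlf^*_{\aleph_1}$ is not Keisler's order;
\item for $\kappa\in\{1,\aleph_0,\aleph_1\}$, the order $\tlf^*_\kappa$ differs from the order obtained by requiring $\tlf^*_{\lambda^+,\kappa}$ for all infinite $\lambda$, contrary to the conjecture in \cite{ulrich}.
\end{enumerate}
\end{concl}

\begin{proof}
The first item is immediate from Theorem \ref{t:main}. For the second, Fact \ref{f:transfer} shows that $\tw\tlf^*_{\aleph_2,\aleph_1}\trg$ fails.
\end{proof}

\section{Some questions}

Theorem \ref{t:main} shows that a reduction in the interpretability order need not give one in Keisler's order. It leaves the converse open.

\begin{qst}
Does $T_0\tlf T_1$ imply $T_0\tlf^*_{\aleph_1}T_1$? Is the converse of Fact \ref{f:transfer} true at each $\lambda$?
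\end{qst}

Our separation is a consistency result. The eventually random sequence is used to handle countable sets of integers which are added at different stages of the construction.

\begin{qst}
Does GCH alone imply $\tw\not\tlf\trg$? Is it consistent that $\tlf^*_1$ is contained in $\tlf$?
\end{qst}

Claim \ref{c:large} uses only the pigeonhole principle. Colorings of tuples and the Erd\H os--Rado theorem suggest examples with higher thresholds.

\begin{qst}
For which $\lambda$ can there be countable theories with $T_0\tlf^*_1T_1$ but $T_0\not\tlf_\lambda T_1$? Can this happen at each $\beth_n$, $1\le n<\omega$?
\end{qst}

\end{document}
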